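\documentclass[12pt]{article}
\usepackage[a4paper, margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\mult}{\operatorname{mult}}

\begin{document}
\title{On weighted restriction estimates for algebraic varieties\\ over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a sharp inequality of Mizohata--Takeuchi type for every algebraic variety over a finite field, in every codimension and with no curvature hypothesis. The weight is tested on algebraic curves, and we show that lines do not suffice. As consequences, we obtain the critical restriction estimate for sets in general position, and structure theorems for the large values of the extension operator and for pinned distances. The proof uses the hard Lefschetz theorem.
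\end{abstract}

\section{Introduction}

The restriction problem asks how large the level sets of $(fd\sigma)^\vee$ can be, where $d\sigma$ is the measure on a surface in $\mathbb R^d$. Its weighted form asks what they look like. For a hypersurface, the Mizohata--Takeuchi conjecture predicted that
\begin{equation}\label{MT}
\int |(fd\sigma)^\vee|^2w\le C\Big(\sup_{L\ \mathrm{a\ line}}\int_L w\Big)\|f\|_{L^2(d\sigma)}^2
\end{equation}
for every weight $w\ge0$. Cairo \cite{Ca} showed that \eqref{MT} is false. Substitutes with a power loss were given by Carbery, Iliopoulou and Wang \cite{CIW}, and an estimate for fractal weights by Du and Zhang \cite{DZ}.

We work in the finite field model of Mockenhaupt and Tao \cite{MT}. Let $q$ be an odd prime power and $\chi$ the canonical additive character of $\F_q$. Let $V\subset\mathbb A^d$ be a variety over $\overline\F_q$ of pure dimension $n$, where $1\le n\le d-1$, and put
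\[c=d-n.\]
The degree $\deg V$ is the sum of the degrees of the components. We write $|V|$ for the number of $\F_q$-points of $V$, assume $|V|>0$, and let $d\sigma$ be the uniform probability measure on these points. Set
\[
(fd\sigma)^\vee(m)=\frac1{|V|}\sum_{x\in V(\F_q)}f(x)\chi(m\cdot x),\qquad
\widehat g(x)=\sum_{m\in\F_q^d}g(m)\chi(-m\cdot x).
\]
The variable $m$ carries counting measure, and $\ll$ hides constants independent of $q$. The notation $R_V^*(p\to r)\ll1$ means that $\|(fd\sigma)^\vee\|_r\ll\|f\|_{L^p(d\sigma)}$. When $|V|\sim q^n$, this requires $r\ge 2d/n$. Every affine subspace inside $V$ imposes a further condition.

Most of what is known concerns quadrics. Iosevich, Koh and Lewko \cite{IKL} found the sharp $L^2$ estimate for paraboloids in even dimensions $d\ge8$. Iosevich, Koh, Lee, Pham and Shen \cite{IKLPS} completed the $L^2$ theory of the zero radius sphere. Pham and Xue \cite{PX} recently did the same for spheres of non-zero radius in even dimensions. For the paraboloid in three dimensions, over prime fields in which $-1$ is not a square, Lewko \cite{Le} reached $r>10/3$; see also \cite{MX}.

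In dual form, these theorems bound $\|\widehat{1_G}\|_{L^2(d\sigma)}$ in terms of $|G|$. When $V$ contains a large subspace they cannot reach the exponent $2d/n$, because of very special sets $G$, namely cosets of the orthogonal subspace. They do not describe which sets $G$ are responsible, and their proofs are tied to quadrics.

\subsection*{The focus of this article}

We give one estimate that is sensitive to the shape of $G$ and holds for all varieties. For $\rho:\F_q^d\to[0,\infty)$ define
\[
\|\rho\|_{\cC}=\sup_{C}\ \frac1{\deg C}\sum_{m\in\F_q^d}\rho(m)\mult_mC,
\]
where $C$ runs over the irreducible curves in $\mathbb A^d$ over $\overline\F_q$. Keeping only lines gives the quantity in \eqref{MT}. For $\rho=1_G$ this is the reciprocal of the Seshadri constant of $G$ (see \cite{La}). Our main result is the following.

\begin{theorem}\label{Main}
For every variety $V$ as above, every $w:\F_q^d\to[0,\infty)$ and every $f$, we have
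\[
\sum_{m\in\F_q^d}w(m)\,|(fd\sigma)^\vee(m)|^2\le \frac{q^n\deg V}{|V|}\,\big\|w^{1/c}\big\|_{\cC}^{\,c}\ \|f\|_{L^2(V,d\sigma)}^2 .
\]
\end{theorem}

For hypersurfaces, this says that the analogue of \eqref{MT} becomes true, with no loss, once lines are replaced by curves weighted by their degree. In Subsection \ref{sharp} we show that equality can occur. We also show that the version with lines fails by a factor $\log q$ for the parabola, and by a factor $\sim q$ for a curve of bounded degree in bounded characteristic.

The hypothesis on the weight is often easy to check.

\begin{corollary}\label{Cor}
Suppose that $G\subset\F_q^d$ consists of isolated common zeros, over $\overline\F_q$, of a family of polynomials of degree at most $N$. If $g$ is supported in $G$, then
\[\|\widehat g\|_{L^2(V,d\sigma)}^2\le\frac{q^n\deg V}{|V|}\,N^{c}\,\|g\|_2^2 .\]
\end{corollary}

The case $N=q$ is Plancherel's theorem, up to the factor $\deg V$. By B\'ezout's theorem $|G|\le N^d$. Let us say that $G$ is in \emph{general position} if one can take $N\ll|G|^{1/d}$. For such $G$, and $V$ of bounded degree with $|V|\sim q^n$, we get
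\[\|\widehat{1_G}\|_{L^2(V,d\sigma)}\ll|G|^{1/r'},\qquad r=\frac{2d}{n}.\]
This is the critical exponent. It holds in every codimension, and also for varieties, such as the zero radius sphere in high dimensions, for which $R_V^*(2\to 2d/n)\ll1$ is false.

The next result has no hypothesis on $V$, on $f$, or on the level set. Let $h_G(N)$ be the dimension of the space of functions on $G$ given by polynomials of degree at most $N$.

\begin{theorem}\label{Large}
Let $\|f\|_{L^2(V,d\sigma)}=1$ and put $K=q^n\deg V/|V|$.
\begin{enumerate}
\item For $\alpha>0$, the set $G=\{m:|(fd\sigma)^\vee(m)|\ge\alpha\}$ satisfies $h_G(N)\le K\alpha^{-2}(N+1)^c$ for all $N\ge0$. In particular, a non-zero polynomial of degree at most $(d!\,K\alpha^{-2})^{1/n}$ vanishes on $G$.
\item If $V$ is a hypersurface and $\varepsilon>0$, there are curves $C_i$ and numbers $a_i\ge0$ such that
\[|(fd\sigma)^\vee(m)|^2\le\sum_ia_i\mult_mC_i\quad\text{for all }m,\qquad \sum_ia_i\deg C_i\le K+\varepsilon .\]
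\end{enumerate}
\end{theorem}

If $V$ is a subspace defined over $\F_q$, then $G$ is a union of at most $\alpha^{-2}$ planes of dimension $c$. The first statement says that the Hilbert function of $G$ obeys the corresponding bound for every variety. The second is a substitute for the wave packet decomposition, with algebraic curves in place of tubes.

Our last application is to distances. Write $\|m\|=m_1^2+\cdots+m_d^2$ and $\Delta_y(E)=\{\|y-m\|:m\in E\}$.

\begin{theorem}\label{Dist}
Let $d\ge2$ and let $E,F\subset\F_q^d$ be non-empty. Then
\[\frac1{|F|}\sum_{y\in F}|\Delta_y(E)|\ge q\Big(1+\frac{2q^d\|1_F\|_{\cC}}{|E||F|}\Big)^{-1}.\]
Moreover, the set $B=\{y:|\Delta_y(E)|\le q/2\}$ satisfies $h_B(N)\le 2q^d|E|^{-1}(N+1)$ for all $N\geq 0$.
\end{theorem}

The trivial bound $\|1_F\|_\cC\le q$ recovers the exponent $(d+1)/2$ of \cite{IR,CEHIK}. For $E=F$ in general position we get the exponent $d^2/(2d-1)$, which is the one found by Du and Zhang in $\mathbb R^d$. It is smaller than $(d+1)/2$, which is optimal for arbitrary sets in odd dimensions \cite{HIKR}. For even $d\ge4$ it is also smaller than the exponent $d/2+1/3$ that Zhang \cite{Zh} proved for arbitrary sets.

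Theorem \ref{Main} does not by itself enlarge the range of $R_V^*(p\to r)$ for arbitrary functions. It gives the critical bound unless the level set concentrates on curves, and we do not treat that case here.

\paragraph{The method.}
We identify the weighted operator with a Lefschetz operator on the cohomology of a variety built from $V$ and the Frobenius map. A counterexample to Theorem \ref{Main} would then contradict the hard Lefschetz theorem \cite{De,BBD}.

Obtaining analytic bounds from intersection theory with Frobenius goes back to Weil, and our variety resembles those of Deligne and Lusztig \cite{DL}. Deducing a sign from hard Lefschetz by moving the ample class is an idea of McMullen \cite{Mc} and of de Cataldo and Migliorini \cite{dCM}; see Ito \cite{It} for related arguments over finite fields. In positive characteristic only rational ample classes are available. We deal with this by passing from the Fourier transform to the Radon transform, which is defined over $\mathbb Q$.

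\section{The weighted $L^2$ estimate (Theorem \ref{Main})}

Put $\kappa=q^n\deg V$. By homogeneity, it suffices to prove that $\|\rho\|_\cC\le1$ implies
\begin{equation}\label{goal}
\sum_m\rho(m)^c\Big|\sum_{x\in V(\F_q)}f(x)\chi(m\cdot x)\Big|^2\le\kappa\sum_{x\in V(\F_q)}|f(x)|^2 .
\end{equation}
We may assume that $V$ is irreducible. Indeed, we can split $f$ into disjointly supported pieces on the components, and apply the triangle and Cauchy--Schwarz inequalities. All varieties below are over $\overline\F_q$.

\subsection{A nondegeneracy lemma for the Radon transform}

Let $\cP=\F_q^d\times\F_q$ and $\cH=V(\F_q)\times\F_q$. For $z=(m,s)\in\cP$ and $h=(x,b)\in\cH$, write $z\sim h$ if $s=m\cdot x+b$. Let $\mu(h)=\mult_xV\ge1$, and define
\[R\varphi(z)=\sum_{h\sim z}\mu(h)\varphi(h),\qquad R^*y(h)=\sum_{z\sim h}y(z).\]
These operators are adjoint when $\cH$ is weighted by $\mu$. Call a function on $\cP$ or $\cH$ \emph{balanced} if its sum over the last variable always vanishes. Both $R$ and $R^*$ preserve balanced functions.

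Use coordinates $(m_0:m:s)$ on $\PP^{d+1}$, identify $(m,s)\in\cP$ with $(1:m:s)$, and put $o=(0:0:1)$. Let $X_1$ be the blow-up of $\PP^{d+1}$ at $\cP$. Denote its exceptional divisors by $E_z$ and the hyperplane class by $H$. Let $\Lambda\subset X_1$ be the union of the strict transforms of the $q^d$ lines joining $o$ to points of $\cP$. Let $X$ be obtained from $X_1$ by blowing up $o$, and then the strict transforms of these lines.

We use the same symbol for a class and its pullbacks. Every divisor class on $X$ has the form
\begin{equation}\label{class}
\cA=aH-\sum_{z\in\cP}v(z)E_z+E',
\end{equation}
where $E'$ is a combination of exceptional divisors of $X\to X_1$. These divisors all lie over $\Lambda$. We call $(a,v)$ the \emph{coefficients} of $\cA$.

\begin{lemma}\label{Key}
Let $\cA_1,\dots,\cA_c$ be ample rational classes on $X$, with coefficients $(a_i,v_i)$. Put $a=\prod a_i$ and $v=\prod v_i$. Suppose that $\varphi:\cH\to\mathbb Q$ and $vR\varphi$ are balanced, and that
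\[R^*(vR\varphi)=a\kappa\,\varphi .\]
Then $\varphi=0$.
\end{lemma}

We write $H^*$ for \'etale cohomology with coefficients in $\overline{\mathbb Q}_\ell$, where $\ell\nmid q$, and we ignore Tate twists. The proof uses the following consequence of hard Lefschetz, which is derived in the Appendix.

\begin{lemma}\label{HL}
Let $Y'\to X'$ be a morphism of projective varieties, with $Y'$ irreducible of dimension $2n+c$. Let $\cA_1,\dots,\cA_c$ be ample rational classes on $X'$. If $\alpha\in H^{2n}(Y')$ and $\cA_1\cdots\cA_c\,\alpha=0$, then $\int_{Y'}\alpha^2\beta=0$ for every $\beta\in H^{2c}(X')$.
\end{lemma}

\subsection{Proof of Lemma \ref{Key}}

We construct a class that is killed by $\cA_1\cdots\cA_c$. We shall use the following fact. The class of a Cartier divisor lifts to cohomology with support in that divisor, so
\begin{equation}\label{supp}
\parbox{0.85\textwidth}{the pullback of a divisor annihilates every class that restricts to zero on the preimage of its support.}
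\end{equation}

\paragraph{Step 1: the dual side.}
Give the dual projective space coordinates $h=(b:x:x_0)$, with pairing $\langle z,h\rangle=m_0b+m\cdot x-sx_0$. Let $W$ be the closure of $\{(b:x:1):x\in V,\ b\in\overline\F_q\}$. This is the cone over $\overline V$ with vertex $(1:0:0)$. Its $\F_q$-points with $x_0\ne0$ form the set $\cH$.

Blow up all $\F_q$-points of the dual space, and let $S$ be the strict transform of $W$. It is irreducible of dimension $n+1$. Let $u$ be the hyperplane class and $e_h$ the exceptional classes. Then $ue_h=0$, and $e_he_{h'}=0$ for $h\ne h'$. Moreover,
\begin{equation}\label{numbers}
\int_Su^{n+1}=\deg V,\qquad \int_Se_h^{n+1}=(-1)^n\mu(h)\quad(h\in\cH).
\end{equation}

Work in a standard affine chart, and let $h^q$ denote the coordinatewise power. The entries of $h^q-h$ generate the ideal of the $\F_q$-points. Hence, if $e$ is a local equation of the total exceptional divisor, the vectors $h$ and $(h^q-h)/e$ are independent everywhere on $S$. They span a rank two subbundle $\cF$ of the trivial bundle, whose dual has total Chern class
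\[c(\cF^*)=(1+u)(1+\phi),\qquad \phi=qu-\sum_he_h .\]

A point $z\in\cP$ defines a section of $\cF^*$. With $\lambda=\langle z,h\rangle$, this section is $(\lambda,(\lambda^q-\lambda)/e)$ in the above frame. Near a zero of $\lambda$ it equals
\begin{equation}\label{section}
(\lambda/e)\cdot(e,\ \lambda^{q-1}-1).
\end{equation}
So it vanishes exactly on a Cartier divisor
\[D_z=u-\sum_{\langle z,h\rangle=0}e_h,\]
and it spans a line subbundle $\cO(D_z)\subset\cF^*$.

The hyperplane $\lambda=0$ misses the vertex of $W$. Near this hyperplane, $W$ is locally the product of $\overline V$ and a line with coordinate $\lambda$. Therefore $D_z$ is the strict transform of a copy of $\overline V$. In particular it is irreducible of dimension $n$.

\paragraph{Step 2: the incidence variety.}
Let $Y\subset\PP^{d+1}\times S$ be the set of pairs whose first entry annihilates the fibre of $\cF$ at the second. It is a $\PP^{d-1}$-bundle over $S$, so $\dim Y=2n+c$. Its fibre over $z\in\cP$ is $D_z$.

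Let $Q$ be the tautological quotient bundle on $\PP^{d+1}$. On $Y$ there is a surjection $Q\to\cF^*$. Its kernel $\cG$ has rank $d-1$. If $\sigma_j$ is the degree $j$ part of $1/((1+u)(1+\phi))$, then
\[c_i(\cG)=\sum_{j\le i}H^{i-j}\sigma_j,\qquad e_h\sigma_j=e_h^{j+1}.\]
Put
\[\Sigma=c_{d-1}(\cG),\qquad \Gamma=\sum_{h\in\cH}\varphi(h)e_h,\qquad \gamma=\Gamma\,c_{n-1}(\cG)\in H^{2n}(Y).\]
Since $\varphi$ is balanced, \eqref{numbers} gives $\Gamma\sigma_n=0$ in the one-dimensional space $H^{2n+2}(S)$. For $j>n$ we have $\Gamma\sigma_j=0$ by dimension. Since also $c_d(\cG)=0$, we obtain
\begin{equation}\label{Hc}
H^c\gamma=\Gamma\Sigma,\qquad H\Gamma\Sigma=0 .
\end{equation}
It follows that
\begin{equation}\label{nonzero}
\int_Y\gamma^2H^c=\int_Y\Gamma^2\sigma_{n-1}\Sigma=\int_S\Gamma^2\sigma_{n-1}=(-1)^n\sum_{h\in\cH}\mu(h)\varphi(h)^2 .
\end{equation}

\paragraph{Step 3: the exceptional classes.}
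Let $Y_1\subset X_1\times S$ be the strict transform of $Y$. The preimage of $E_z$ in $Y_1$ lies over $\{z\}\times D_z$. We have $HE_z=0$, and $E_zE_{z'}=0$ for $z\ne z'$. Since $D_z$ is irreducible of dimension $n$, \eqref{supp} shows that for $\alpha\in H^{2j}(S)$,
\begin{equation}\label{Ealpha}
(-E_z)^c\alpha=\Big(\int_S\alpha D_z\Big)\Omega_z\quad\text{if }j=n,\qquad E_z\alpha=0\quad\text{if }j>n,
\end{equation}
where $\Omega_z=(-E_z)^cu^n/\deg V$. In particular,
\begin{equation}\label{Egamma}
(-E_z)^c\gamma=\Big(\int_S\Gamma\sigma_{n-1}D_z\Big)\Omega_z=-(-1)^nR\varphi(z)\,\Omega_z .
\end{equation}

Let $\cG_z\subset Q$ be the preimage of $\cO(D_z)\subset\cF^*$. It has rank $d$, and $c(\cG_z)=(1+D_z)c(\cG)$. Thus $c_d(\cG_z)=D_z\Sigma$, and
\[E_zc_i(\cG_z)=E_z(\sigma_i+D_z\sigma_{i-1}).\]
The number $\int_S(\sigma_n+D_z\sigma_{n-1})D_z$ is the integral of
\[\frac{D_z(1+D_z)}{(1+u)(1+\phi)}.\]
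The classes $u$ and $e_h$ annihilate one another, so we can compute their contributions separately. The class $u$ contributes $u/(1+qu)$. Each $e_h$ contributes $-e_h$ or $0$, which has no part of degree $n+1$. The number is therefore $(-q)^n\deg V=(-1)^n\kappa$.

The vector $z$ also defines a section of $Q$, and on $X_1$ this section spans a line subbundle $\cO(E_z)\subset Q$. On $Y_1$ this subbundle lies in $\cG_z$. The quotient $\cG_z/\cO(E_z)$ has rank $d-1$, so
\[\sum_{i=0}^d(-E_z)^{d-i}c_i(\cG_z)=0 .\]
By \eqref{Ealpha}, the terms with $n<i<d$ vanish. If we define
\[\pi_z=-\sum_{i=0}^{n-1}(-E_z)^{n-i}c_i(\cG_z)\in H^{2n}(Y_1),\]
the relation becomes
\begin{equation}\label{Epi}
(-E_z)^c\pi_z=D_z\Sigma+(-1)^n\kappa\,\Omega_z .
\end{equation}
Now set
\[\widetilde\gamma=\gamma+\kappa^{-1}\sum_{z\in\cP}R\varphi(z)\,\pi_z .\]
Each $\pi_z$ is a multiple of $E_z$. So \eqref{Hc}, \eqref{Egamma} and \eqref{Epi} give
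\begin{equation}\label{both}
H^c\widetilde\gamma=\Gamma\Sigma,\qquad(-E_z)^c\widetilde\gamma=\kappa^{-1}R\varphi(z)\,D_z\Sigma .
\end{equation}

\paragraph{Step 4: the class $\widetilde\gamma$ vanishes over $\Lambda$.}
Let $S_\infty\subset S$ be the preimage of $\{x_0=0\}$. We claim that $Y_1\cap(\Lambda\times S)\subset\Lambda\times S_\infty$.

Suppose that a point of $Y_1\cap(\Lambda\times S)$ lies over $h=(b:x:1)$. Since $\langle o,h\rangle\ne0$, its image in $\PP^{d+1}$ is a point $z=(1:m:s)$ with $m\in\F_q^d$. The equations of $Y$ give
\[s=m\cdot x+b=m\cdot x^q+b^q=s^q,\]
so $z\in\cP$. At the point where $\Lambda$ meets $E_z$, the line $\cO(E_z)$ is spanned by $o$. Hence the image of $o$ in $\cF^*$ must lie in $\cO(D_z)$. But in the chart $x_0=1$ this image is $(-1,0)$, whereas by \eqref{section} the line $\cO(D_z)$ is spanned by $(e,-1)$. This proves the claim.

The class $\widetilde\gamma$ is a polynomial in divisor classes of $X_1\times S$, and we restrict it to $\Lambda\times S_\infty$. For $h\in\cH$ the divisor $e_h$ is disjoint from $S_\infty$. Hence $\Gamma$ restricts to zero, and the restriction of $D_{(m,s)}$ does not depend on $s$. The restriction of $E_{(m,s)}$ to $\Lambda$ has degree one on the line indexed by $m$ and degree zero on the others, so it does not depend on $s$ either. Thus the restriction of $\pi_{(m,s)}$ is independent of $s$. Since $R\varphi$ is balanced, $\widetilde\gamma$ restricts to zero.

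\paragraph{Step 5: conclusion.}
Let $Y'\subset X\times S$ be the strict transform of $Y_1$. By Step 4 and \eqref{supp}, the terms $E'$ in \eqref{class} annihilate $\widetilde\gamma$ on $Y'$. Put $y=vR\varphi$. From \eqref{both} we get
\[
\cA_1\cdots\cA_c\,\widetilde\gamma=\Big(aH^c+\sum_zv(z)(-E_z)^c\Big)\widetilde\gamma=\Big(a\Gamma+\kappa^{-1}\sum_zy(z)D_z\Big)\Sigma .
\]
Since $y$ is balanced, the class $u$ and the classes $e_h$ with $x_0=0$ cancel in $\sum_zy(z)D_z$. What remains is
\[\sum_zy(z)D_z=-\sum_{h\in\cH}R^*y(h)\,e_h=-a\kappa\,\Gamma .\]
Hence $\cA_1\cdots\cA_c\,\widetilde\gamma=0$, and Lemma \ref{HL} gives $\int_{Y'}\widetilde\gamma^2H^c=0$. As $H\pi_z=0$, this integral equals \eqref{nonzero}. Therefore $\varphi=0$. \hfill$\square$

\subsection{Proof of Theorem \ref{Main}}

Suppose that $\|\rho\|_\cC\le1$ and that \eqref{goal} fails for some $f$. The function $\varphi_0(x,b)=f(x)\chi(-b)/\mult_xV$ is balanced, and
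\[R\varphi_0(m,s)=\chi(-s)\sum_xf(x)\chi(m\cdot x).\]
Since $\mu\ge1$, it follows that
\begin{equation}\label{fail}
\sum_{(m,s)\in\cP}\rho(m)^c|R\varphi_0(m,s)|^2>\kappa\sum_{h\in\cH}\mu(h)|\varphi_0(h)|^2 .
\end{equation}
Passing to the real or imaginary part, we may assume that $\varphi_0$ is real.

\paragraph{An ample class with an exact eigenvector.}
Let $\widetilde\PP^d$ be the blow-up of $\PP^d$ at $\F_q^d$, with exceptional divisors $E_m$. The class $H-\sum\rho(m)E_m$ has degree $\deg C-\sum\rho(m)\mult_mC\ge0$ on the strict transform of any curve $C$. Its degree on curves inside $E_m$ is also non-negative. So it is nef.

Projection from $o$ extends to a morphism $X\to\widetilde\PP^d$. The pullback of the above class is a nef class on $X$ with coefficients $a=1$ and $v(m,s)=\rho(m)$. Since $X$ is an iterated blow-up, it carries an ample class whose coefficient $v$ is a positive constant. Add a small positive multiple of it. We get an ample real class with coefficients $(a,v)$, where $v$ is positive and independent of $s$.

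The operator $R^*v^cR$ is self-adjoint on the real balanced functions. By \eqref{fail}, if the multiple was small enough, its largest eigenvalue exceeds $a^c\kappa$. Adding a positive multiple of $H$ increases $a$ continuously and preserves ampleness. We thus obtain an ample real class $\cA$, with coefficients $(a,v)$, and a real balanced function $\varphi\ne0$ such that
\[R^*y=a^c\kappa\,\varphi,\qquad\text{where } y=v^cR\varphi\ \text{ is balanced}.\]

\paragraph{Making the data rational.}
Let $Z=\{z\in\cP:R\varphi(z)=0\}$. Let $U$ be the space of real balanced functions $y'$ on $\cP$ such that both $y'$ and $RR^*y'$ vanish on $Z$. It contains $y$ and is defined over $\mathbb Q$.

Choose a rational $y'\in U$ close to $y$, and a rational class $\cA'$ close to $\cA$, with coefficients $(a',v')$. Put
\[\varphi'=\frac{R^*y'}{(a')^c\kappa}.\]
This function is rational, balanced and close to $\varphi$. In particular $\varphi'\ne0$, and $R\varphi'$ vanishes exactly on $Z$. Define
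\[v''=\frac{y'}{(v')^{c-1}R\varphi'}\quad\text{outside }Z,\qquad v''=v'\quad\text{on }Z .\]
Then $v''$ is rational and close to $v$. Let $\cA''$ be obtained from $\cA'$ by replacing $v'$ with $v''$. The ample cone is open, so $\cA'$ and $\cA''$ are ample when the approximations are close enough.

By construction, $(v')^{c-1}v''R\varphi'=y'$ is balanced, and $R^*y'=(a')^c\kappa\,\varphi'$. Apply Lemma \ref{Key} with $\cA_1=\dots=\cA_{c-1}=\cA'$ and $\cA_c=\cA''$. It gives $\varphi'=0$, a contradiction. \hfill$\square$

\section{Large values and pinned distances (Theorems \ref{Large} and \ref{Dist})}

We first record two bounds for $\|1_G\|_\cC$.

\begin{lemma}\label{Bez}
\begin{enumerate}
\item If $G$ consists of isolated common zeros of polynomials of degree at most $N$, then $\|1_G\|_\cC\le N$.
\item Every $G\subset\F_q^d$ has a subset $G'$ with $|G'|=h_G(N)$ and $\|1_{G'}\|_\cC\le N+1$.
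\end{enumerate}
\end{lemma}

\begin{proof}
If an irreducible curve $C$ meets $G$, one of the polynomials does not vanish identically on $C$. B\'ezout's theorem then gives $\sum_{m\in G}\mult_mC\le N\deg C$, which proves (1).

For (2), choose $G'\subset G$ maximal such that the evaluations at its points are linearly independent on polynomials of degree at most $N$. Then $|G'|=h_G(N)$. For $y\in G'$ there is a polynomial $P_y$ of degree at most $N$ which equals $1$ at $y$ and $0$ on the rest of $G'$. The points of $G'$ are isolated common zeros of the polynomials $P_y(m)(m_i-y_i)$, so (1) applies.
\end{proof}

Corollary \ref{Cor} follows from Theorem \ref{Main} with $w=1_G$, Lemma \ref{Bez}(1) and duality.

\paragraph{Proof of Theorem \ref{Large}.}
Take $G'\subset G$ as in Lemma \ref{Bez}(2), and apply Theorem \ref{Main} with $w=1_{G'}$. We get $\alpha^2h_G(N)\le K(N+1)^c$. The polynomials of degree at most $N$ form a space of dimension at least $(N+1)^d/d!$. This exceeds $h_G(N)$ as soon as $(N+1)^n>d!\,K\alpha^{-2}$, and (1) follows.

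For (2), let $\mathcal K$ be the convex set of real functions $g$ on $\F_q^d$ satisfying $g(m)\le\sum a_i\mult_mC_i$ for some irreducible curves $C_i$ and some $a_i\ge0$ with $\sum a_i\deg C_i\le K$. Suppose that $|(fd\sigma)^\vee|^2$ is not in the closure of $\mathcal K$. Then a linear functional $w$ separates it from $\mathcal K$. We have $w\ge0$, because $\mathcal K$ is closed under decreasing $g$. Hence
\[\sum_m w\,|(fd\sigma)^\vee|^2>\sup_{g\in\mathcal K}\sum_m wg=K\|w\|_\cC,\]
contrary to Theorem \ref{Main}. So $|(fd\sigma)^\vee|^2$ lies in the closure of $\mathcal K$. Adding a line through each point, with a small coefficient, completes the proof. \hfill$\square$

\paragraph{Proof of Theorem \ref{Dist}.}
We use the finite field form of an identity of Liu \cite{Li}. Let $S_j=\{x:\|x\|=j\}$, and put
\[\nu_y(t)=|\{m\in E:\|y-m\|=t\}|,\qquad u_j(y)=\sum_{x\in S_j(\F_q)}\widehat{1_E}(x)\chi(x\cdot y).\]
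For $\tau\ne0$, Fourier inversion and the evaluation of the Gauss sum give
\[\Big|\sum_{m\in E}\chi(\tau\|y-m\|)\Big|=q^{-d/2}\Big|\sum_{j\in\F_q}\chi\Big(\frac{-j}{4\tau}\Big)u_j(y)\Big| .\]
Applying Plancherel's theorem in $\tau$, and then in $-1/(4\tau)$, we find
\[\sum_t\nu_y(t)^2\le\frac{|E|^2}{q}+q^{-d}\sum_j|u_j(y)|^2 .\]
Each $S_j$, including the zero radius sphere, is a hypersurface of degree two. By Theorem \ref{Main} and $\sum_x|\widehat{1_E}(x)|^2=q^d|E|$,
\begin{equation}\label{energy}
\sum_{y\in F}\sum_t\nu_y(t)^2\le\frac{|F||E|^2}{q}+2q^{d-1}\|1_F\|_\cC\,|E| .
\end{equation}
Since $|\Delta_y(E)|\ge|E|^2/\sum_t\nu_y(t)^2$, the first assertion follows from the convexity of $1/t$.

If $y\in B$, then $\sum_t\nu_y(t)^2\ge2|E|^2/q$. So \eqref{energy} gives $|F|\le2q^d|E|^{-1}\|1_F\|_\cC$ for every $F\subset B$. Lemma \ref{Bez}(2) now yields the second assertion. \hfill$\square$

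\subsection{Sharpness of Theorem \ref{Main}}\label{sharp}

We use the form \eqref{goal}. For any $V$, the weight $w=1$ has $\|w\|_\cC=q$, and Plancherel's theorem shows that the estimate is then sharp up to the factor $\deg V$. If $V$ is a union of disjoint $n$-planes defined over $\F_q$, then $f=1$ and $w=1_{\{0\}}$ give equality.

\paragraph{A curved case of equality.}
Let $p_0$ be the characteristic, and suppose $q\ge p_0^2$. Take $V=\{x_2=x_1^{p_0}\}$ and $f=1$. Since $\chi(t^{p_0})=\chi(t)$, we have
\[\sum_{x\in V(\F_q)}\chi(m\cdot x)=q\,1_G(m),\qquad G=\{m\in\F_q^2:m_2=-m_1^{p_0}\}.\]
The set $G$ consists of $q$ smooth points on a curve of degree $p_0$. By B\'ezout's theorem, any other curve $C$ satisfies $\sum_{m\in G}\mult_mC\le p_0\deg C$. Hence $\|1_G\|_\cC=q/p_0$, and equality holds in Theorem \ref{Main} for $w=1_G$. A line contains at most $p_0$ points of $G$. So the version with lines fails by a factor of at least $q/p_0^2$.

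\paragraph{Lines do not suffice for the parabola.}
This example is modelled on \cite{Ca}. Let $q$ be large and $k=\lfloor\log_9(q/4)\rfloor$. For $t_1,\dots,t_k\in\F_q$ and $\epsilon\in\{0,\pm1\}^k$, put $x_i=(t_i,t_i^2)$ and $x_\epsilon=\sum\epsilon_ix_i$. If $\epsilon$ and $\epsilon'$ are not proportional, then $\det(x_\epsilon,x_{\epsilon'})$ is a non-zero cubic polynomial in $t_1,\dots,t_k$. Since $3\cdot9^k<q$, we can choose the $t_i$ so that none of these determinants vanishes. Define
\[w(m)=\prod_{i=1}^k\big(1+\operatorname{Re}\chi(m\cdot x_i)\big)=\sum_\epsilon2^{-|\epsilon|}\chi(m\cdot x_\epsilon),\]
where $|\epsilon|$ is the number of non-zero entries. Only $\epsilon=0$ and at most one pair $\pm\epsilon$ contribute to the sum of $w$ over a line in $\F_q^2$. That sum is therefore at most $2q$.

On the other hand, $\sum_mw(m)=q^2$ and $\sum_mw(m)\chi(m\cdot x_i)\ge q^2/2$. Let $f$ be the indicator function of $\{x_1,\dots,x_k\}$. The Cauchy--Schwarz inequality gives
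\[\sum_mw(m)\Big|\sum_{i}\chi(m\cdot x_i)\Big|^2\ge\frac{q^2k^2}{4}=\frac k8\cdot q\cdot2q\cdot\sum_x|f(x)|^2 .\]
Thus the version with lines fails by a factor $\gg\log q$ in every odd characteristic.

\section{Appendix}

Here we prove Lemma \ref{HL}. All the data are defined over some finite field. We use three published results.
\begin{enumerate}
\item[(a)] Every irreducible projective variety is the image of a generically finite morphism from a smooth irreducible projective variety \cite{dJ}.
\item[(b)] If $Y'$ is smooth and $\pi:Y'\to X'$ is a morphism of projective varieties, then $R\pi_*\overline{\mathbb Q}_\ell[\dim Y']\cong\bigoplus_jP_j[-j]$, where the $P_j$ are pure perverse sheaves (\cite{De} and \cite[5.4.1, 5.4.5]{BBD}).
\item[(c)] If $P$ is a pure perverse sheaf on a projective variety and $\zeta$ is an ample class, then $\zeta:H^{-1}(P)\to H^1(P)$ is an isomorphism \cite[5.4.10]{BBD}.
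\end{enumerate}

We first extend (c) to products, by the argument of Bloch and Gieseker \cite{BG}.

\begin{lemma}\label{mixed}
Let $P$ be a pure perverse sheaf on a projective variety $X'$, and let $\cA_1,\dots,\cA_k$ be ample rational classes. Then $\cA_1\cdots\cA_k$ is injective on $H^{-i}(X',P)$ for every $i\ge k$.
\end{lemma}

\begin{proof}
By including further ample factors we may assume $i=k$. After rescaling, the $\cA_j$ are the classes of ample line bundles. Let $g:T\to X'$ be the projective bundle of rank one quotients of their direct sum. The class $\zeta$ of $\cO(1)$ is ample, and $g^*P[k-1]$ is a pure perverse sheaf. We have
\[0=\prod_j(\zeta-\cA_j)=\zeta\,F(\zeta)+(-1)^k\cA_1\cdots\cA_k,\]
where $F$ is monic of degree $k-1$ with coefficients in $H^*(X')$. Suppose that $\alpha\in H^{-k}(X',P)$ is killed by $\cA_1\cdots\cA_k$. Then $F(\zeta)g^*\alpha$ lies in $H^{-1}(T,g^*P[k-1])$ and is killed by $\zeta$. It vanishes by (c), and the projective bundle formula gives $\alpha=0$.
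\end{proof}

\paragraph{Proof of Lemma \ref{HL}.}
Pulling back along a morphism as in (a) multiplies all integrals by its degree. So we may assume that $Y'$ is smooth. Let $\pi$ be the map to $X'$, and put $M=R\pi_*\overline{\mathbb Q}_\ell[2n+c]$. By (b),
\[H^{2n}(Y')=H^{-c}(X',M)=\bigoplus_jH^{-c-j}(X',P_j).\]
The action of $H^*(X')$ respects the decomposition of $M$. By Lemma \ref{mixed}, the components of $\alpha$ with $j\ge0$ vanish. Hence both $\alpha$ and $\beta\alpha$ lie in the cohomology of $M'=\bigoplus_{j<0}P_j[-j]$.

The Poincar\'e pairing is induced by an isomorphism $M\to\mathbb DM$, where $\mathbb D$ is Verdier duality. Its restriction to the cohomology of $M'$ is induced by a morphism $M'\to\mathbb DM'$. This morphism is zero, because $M'$ lies in perverse degrees at most $-1$ and $\mathbb DM'$ lies in perverse degrees at least $1$. Therefore $\int_{Y'}\alpha\cdot\beta\alpha=0$. \hfill$\square$

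\end{document}
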